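\documentclass[reqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Matchings in dense $k$-uniform hypergraphs in linear time}
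\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge3$ and $1\le\ell<k$. Let $H$ be an $n$-vertex $k$-uniform hypergraph whose minimum $\ell$-degree is at least that of the hypergraph of all $k$-sets meeting a given set of $m-c$ vertices, where $0\le c\le m\le n/k$. We give a deterministic algorithm that finds a matching of size $m$ in $H$, or determines that there is none, in time $O(n^k)+2^{O(c)}$. The first term is optimal, and so is the second under the Exponential Time Hypothesis. For perfect matchings and $\ell=k-1$, the best previous bound was $O(n^{2^{k+1}k^2})+2^{O(c)}$, due to Han and Keevash. For $\ell<k-1$, the polynomial-time algorithm of Gan and Han requires the degree to exceed the threshold by a constant factor. The proof combines lattice-based absorption with a linear-time version of the weak hypergraph regularity lemma.
\end{abstract}

\maketitle

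\section{Introduction}

A \emph{$k$-graph} $H$ is a family $E(H)$ of $k$-element subsets, called edges, of a vertex set $V(H)$. We write $e(H)=|E(H)|$. A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if its union is $V(H)$. For graphs, the existence of a perfect matching is characterized by the theorem of Tutte \cite{Tutte} and can be tested by the algorithm of Edmonds \cite{Edmonds}. For each $k\ge3$ the problem is NP-complete \cite{Karp}. In this paper we determine how its difficulty depends on the minimum degree.

\subsection{Perfect matchings under minimum degree conditions}
For $1\le\ell<k$, the \emph{minimum $\ell$-degree} $\delta_\ell(H)$ is the largest integer $d$ such that every set of $\ell$ vertices lies in at least $d$ edges. For $\ell=k-1$ it is called the \emph{minimum codegree}. The natural benchmark is the following example.

\begin{construction}[Space barrier]\label{con:space}
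Let $S$ be a subset of an $n$-set $V$ with $|S|=s\le n/k$, and take as edges all $k$-subsets of $V$ that meet $S$.
\end{construction}

This $k$-graph has no matching of size $s+1$, and its minimum $\ell$-degree is
\[
b_\ell(n,s):=\binom{n-\ell}{k-\ell}-\binom{n-s-\ell}{k-\ell}.
\]
Note that $b_{k-1}(n,s)=s$, and that $b_\ell(n,n/k)=(\theta+o(1))\binom{n-\ell}{k-\ell}$, where
\[
\theta=\theta_{k,\ell}:=1-(1-1/k)^{k-\ell}.
\]

Let $\PM(k,\ell,\delta)$ be the problem of deciding whether an $n$-vertex $k$-graph with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$ has a perfect matching. Szyma\'nska \cite{Szy} showed that it is NP-complete for $\delta<\theta$. The codegree case was raised by Karpi\'nski, Ruci\'nski and Szyma\'nska \cite{KRS}. Keevash, Knox and Mycroft \cite{KKM} gave a polynomial-time algorithm for $\delta>1/k$, and Han \cite{Han} solved the decision problem for $\delta_{k-1}(H)\ge n/k$ in time $O(n^{3k^2-5k})$. Han and Keevash \cite{HK} then went below the threshold. If $\delta_{k-1}(H)\ge n/k-c$, their algorithm finds a perfect matching or shows that none exists in time $O(n^{2^{k+1}k^2})+2^{O(c)}$. For matchings of size $m$ under the condition $\delta_{k-1}(H)\ge m-c$, it takes time $O(n^{2^{k+1}k^2+k})+2^{O(c)}n^k$.

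For general $\ell$, it was conjectured in \cite{KKM} that $\PM(k,\ell,\delta)$ is in P whenever $\delta>\theta$. Extending work of Han and Treglown \cite{HT}, Gan and Han \cite{GH} proved this, with an exponent exponential in $k$, for every $\delta$ above the threshold for perfect fractional matchings. That threshold is now known to equal $\theta$. This follows from the reduction in \cite{AFHRRS} and the sharp form of Feige's inequality, which was deduced in \cite{FHWYZZ,NW} from a theorem of Vlassis and Thomas \cite{VT}; see \cite{MS} for an exposition. The exact minimum $\ell$-degree that forces a perfect matching has also been determined; see the accounts in \cite{HLWY,MS}. These results leave open the complexity at and just below $\theta$ when $\ell<k-1$, and they leave open the correct running time for every $\ell$. Both questions are contained in the following problem, whose case $\ell=k-1$ is studied in \cite{HK}.

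\begin{problem}\label{prob}
Let $0\le c\le m\le n/k$. How long does it take to decide whether an $n$-vertex $k$-graph $H$ with $\delta_\ell(H)\ge b_\ell(n,m-c)$ has a matching of size $m$?
\end{problem}

We answer this for all values of the parameters. We use the RAM model with words of $O(\log n)$ bits. The input is an adjacency array, which has $\binom nk$ entries; a list of edges can be converted to this form in time $O(n^k)$. All algorithms are deterministic, and implicit constants may depend on $k$.

\begin{theorem}\label{thm:main}
Fix $k\ge3$ and $1\le\ell<k$. There is an algorithm which, given integers $0\le c\le m\le n/k$ and an $n$-vertex $k$-graph $H$ with $\delta_\ell(H)\ge b_\ell(n,m-c)$, finds a matching of size $m$ in $H$ or determines that none exists, in time
\[
O(n^k)+2^{O(c)}.
\]
\end{theorem}

In particular, the problem of \cite{Han} can be solved, and the matching found, in time linear in the size of the input. Moreover, $\theta\binom{n-\ell}{k-\ell}\ge b_\ell(n,n/k-1)$ when $k\mid n$. Hence $\PM(k,\ell,\delta)$ is solvable in linear time for every $\delta\ge\theta$, that is, for every $\delta$ not covered by Szyma\'nska's hardness result.

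We deduce Theorem~\ref{thm:main} from a reduction to a small instance of the unrestricted matching problem.

\begin{theorem}\label{thm:kernel}
Given the input of Theorem~\ref{thm:main}, in time $O(n^k)$ we can either solve the problem, or construct an integer $1\le p\le c+O(c^2/n)$ and a $k$-graph $F$ with $O(c^k)$ edges such that $H$ has a matching of size $m$ if and only if $F$ has a matching of size $p$. In the latter case, a matching of size $p$ in $F$ yields one of size $m$ in $H$ in time $O(n^k)$.
\end{theorem}

Thus $p\le c$ when $c=o(\sqrt n)$. Conversely, Problem~\ref{prob} contains the problem of finding $c$ disjoint edges in an arbitrary $k$-graph (Construction~\ref{con:pad}). Standard arguments show that neither term in Theorem~\ref{thm:main} can be improved.

\begin{proposition}\label{prop:lower}
Fix $k\ge3$ and $1\le\ell<k$, and consider Problem~\ref{prob} with $k\mid n$ and $m=n/k$.
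\begin{enumerate}[(i)]
\item If $c\ge1$, or if $c=0$ and $\ell=k-1$, then every algorithm reads $\Omega(n^k)$ entries of the adjacency array on some input.
\item Assume the Exponential Time Hypothesis. Then no algorithm runs in time $2^{o(c)}n^{O(1)}$. Moreover, if $c=c(n)\le n/k$ is computable in time polynomial in $n$ and $c(n)/\log n\to\infty$, then the problem is not in P.
\end{enumerate}
\end{proposition}

Our proof keeps the framework of \cite{KKM,Han}: we detect divisibility obstructions with a lattice, we use lattice-based absorption, and we treat $k$-graphs close to a space barrier separately. The large exponents in \cite{Han,HK,GH} come from testing reachability and from searching through absorbing sets and small matchings. We avoid the first two by building the absorbers from regular pairs in auxiliary bipartite graphs, and the third by a sunflower-type argument. The other main ingredient is a deterministic weak regularity lemma for $k$-graphs with running time $O(n^k)$ (Lemma~\ref{lem:reg}). A polynomial-time version is due to Czygrinow and R\"odl \cite{CR}. For graphs, quadratic time was achieved by Kohayakawa, R\"odl and Thoma \cite{KRT}; see also \cite{FLZ}.

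\subsection{Lattice-based constructions}
Space is not the only obstruction to a perfect matching. The following example is from \cite{RRS}.

\begin{construction}\label{con:parity}
Let $X\subseteq V$ have odd size, and take as edges all $k$-subsets of $V$ that contain an even number of vertices of $X$.
\end{construction}

Every matching covers an even number of vertices of $X$, so none is perfect. More general examples are described in \cite{KKM} by lattices, and we find it convenient to work with the quotient groups. A \emph{labelling} of $H$ is a map $\phi$ from $V(H)$ to a finite abelian group $G$. We write $\phi(X)=\sum_{x\in X}\phi(x)$. If $\phi(e)=0$ for every edge $e$ and $\phi(V(H))\ne0$, then $H$ has no perfect matching. As shown in \cite{KKM}, one must also allow for a few edges with $\phi(e)\ne0$. This leads to the notion of solubility below.

\section{The main structural theorem}

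From now on $k\ge3$ and $\ell$ are fixed, $r:=k-\ell$, and $H$ is a $k$-graph on a set $V$ of $n$ vertices. In Sections 2--4 we put $m:=\lfloor n/k\rfloor$ and call a matching of size $m$ \emph{near-perfect}. Other values of $m$ are reduced to this one in Section 5. We write $H[U]$ for the subgraph induced by $U$, and $H-S$ for $H[V\setminus S]$. A statement made under the assumption $x\ll y$ holds whenever $x>0$ is small enough in terms of $y$. Constants in a hierarchy are chosen from right to left and may be taken rational.

\begin{definition}
A \emph{configuration} is a pair $(M,Q)$, where $M$ is a matching in $H$ and $Q$ is a set of exactly $n-km$ vertices outside $V(M)$.
\begin{enumerate}[(i)]
\item A labelling $\phi:V\to G$ is \emph{soluble} if there is a configuration $(M,Q)$ with $|M|<|G|$ and $\phi(V(M)\cup Q)=\phi(V)$.
\item For $A\subseteq V$, the \emph{weight} of an edge $e$ is $|e\cap A|-1$, and
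\[
w_A(M,Q):=|Q\cap A|+\sum_{e\in M}(|e\cap A|-1).
\]
If $|A|\ge m$ and $g\in[k-1]$, then the pair $(A,g)$ is \emph{soluble} if there is a configuration $(M,Q)$ with $|M|\le k^2$ such that
\begin{equation}\label{eq:good}
w_A(M,Q)\le|A|-m\quad\text{and}\quad w_A(M,Q)\equiv|A|-m\pmod g.
\end{equation}
\end{enumerate}
\end{definition}

We use the same pigeonhole argument as \cite{KKM,Han}.

\begin{fact}\label{fact:zero}
Every sequence of $|G|$ elements of a finite abelian group $G$ has a nonempty subsequence with sum zero. Hence every finite sequence in $G$ has a subsequence of length less than $|G|$ with the same sum. If $|G|$ is bounded, it can be found in linear time.
\end{fact}

Indeed, two of the $|G|+1$ partial sums coincide. For the other assertions, read the terms one at a time and discard a zero-sum subsequence whenever $|G|$ terms are held.

\begin{lemma}\label{lem:nec}
If $H$ has a near-perfect matching, then every labelling and every pair $(A,g)$ is soluble.
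\end{lemma}

\begin{proof}
Let $M_0$ be near-perfect and $Q=V\setminus V(M_0)$. For a labelling $\phi$, apply Fact~\ref{fact:zero} to the values $\phi(e)$, $e\in M_0$.

For a pair $(A,g)$, we have $w_A(M_0,Q)=|A|-m$. Choose a minimal $M\subseteq M_0$ satisfying \eqref{eq:good}. By Fact~\ref{fact:zero} and minimality, $M$ has at most $g-1\le k-2$ edges of nonnegative weight. These edges and $Q$ contribute at most $(k-1)^2$ to $w_A(M,Q)$. If $M$ had at least $(k-1)^2+g$ edges of weight $-1$, then deleting $g$ of them would leave total weight at most $0\le|A|-m$, contrary to minimality. So $|M|\le k^2$.
\end{proof}

Our structural theorem says that the only other obstruction is a space barrier, and that it can be located in linear time.

\begin{theorem}\label{thm:struct}
Suppose $1/n\ll1/K\ll1/k$ and $0\le c\le m$. If $\delta_\ell(H)\ge b_\ell(n,m-c)$, then in time $O(n^k)$ we can find one of the following:
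\begin{enumerate}[(i)]
\item a near-perfect matching;
\item an insoluble labelling with $|G|\le K$, or an insoluble pair $(A,g)$;
\item a set $S\subseteq V$ with $1\le m-|S|\le c+Kc^2/n$ such that every matching of size $m-|S|$ in $H-S$ can be extended to a near-perfect matching of $H$ in time $O(n^k)$.
\end{enumerate}
\end{theorem}

At most $|S|$ edges of a matching meet $S$. So in case (iii), $H$ has a near-perfect matching if and only if $H-S$ has a matching of size $m-|S|$. For $c=0$ this case cannot occur.

We say that $H$ is \emph{$\gamma$-dense} if $\delta_\ell(H)\ge(\theta-\gamma)\binom{n-\ell}r$. We record three simple observations, valid for small fixed $x,\gamma>0$ and large $n$.
\begin{itemize}
\item If $\delta_\ell(H)\ge b_\ell(n,m-c)$ and $c\le xn$, then $H$ is $kx$-dense.
\item Deleting at most $xn$ vertices from a $\gamma$-dense $k$-graph leaves a $(\gamma+kx)$-dense $k$-graph.
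\item A $\gamma$-dense $k$-graph has $\delta_1(H)\ge(\theta-\gamma)\binom{n-1}{k-1}\ge\frac1{2k}\binom{n-1}{k-1}$.
\end{itemize}
A set $C\subseteq V$ is \emph{$\eps$-sparse} if $|C|\ge(1-1/k-\eps)n$ and $e(H[C])\le\eps n^k$. The next two theorems deal with the \emph{non-extremal case} and with the \emph{extremal case}, in which such a set has been found.

\begin{theorem}\label{thm:nonext}
Suppose $1/n\ll1/K\ll\gamma\ll\eps\ll1/k$. If $H$ is $\gamma$-dense, then in time $O(n^k)$ we can find a near-perfect matching, an insoluble labelling with $|G|\le K$, or an $\eps$-sparse set.
\end{theorem}

\begin{theorem}\label{thm:ext}
Suppose $1/n\ll\eps\ll1/k$, $0\le c\le\eps n$ and $\delta_\ell(H)\ge b_\ell(n,m-c)$. Given an $\eps$-sparse set, in time $O(n^k)$ we can find a near-perfect matching, an insoluble pair $(A,g)$, or a set $S$ as in Theorem~\ref{thm:struct}(iii) with $K=1/\eps$.
\end{theorem}

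\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Choose $1/K\ll\gamma\ll\eps\ll1/k$. If $c>\gamma n/k$, then $m\le Kc^2/n$ and (iii) holds with $S=\emptyset$. Otherwise $H$ is $\gamma$-dense. We apply Theorem~\ref{thm:nonext} and, if it returns a sparse set, Theorem~\ref{thm:ext}.
\end{proof}

Theorem~\ref{thm:nonext} is proved in Section 3 and Theorem~\ref{thm:ext} in Section 4. Section 5 contains the proofs of the results stated in the introduction.

\section{The non-extremal case}

\subsection{Tools}
The first lemma is the streaming form of the sunflower kernel; see Fafianie and Kratsch \cite{FaKr}. We include its short proof.

\begin{lemma}\label{lem:rep}
Let $0\le j\le k$ and $q\le n$. Given a family $\F$ of $j$-subsets of $V$, in time $O(n^k)$ we can find $\F'\subseteq\F$ with $|\F'|\le(q+1)^j$ such that every set of at most $q$ vertices that is disjoint from a member of $\F$ is disjoint from a member of $\F'$.
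\end{lemma}

\begin{proof}
Scan $\F$, and keep a set $e$ if each $X\subsetneq e$ lies in fewer than $(q+1)^{j-|X|}$ of the sets kept so far. With an array of counters this takes constant time per set. At all times, each $X$ with $|X|\le j$ lies in at most $(q+1)^{j-|X|}$ kept sets. Taking $X=\emptyset$ bounds $|\F'|$.

Suppose that $e$ was rejected because of $X$, and let $Y$ be disjoint from $e$ with $|Y|\le q$. Each $y\in Y$ lies in at most $(q+1)^{j-|X|-1}$ of the $(q+1)^{j-|X|}$ kept sets that contain $X$. So one of these sets avoids $Y$.
\end{proof}

\begin{lemma}\label{lem:search}
For fixed $K$, in time $O(n^k)$ we can decide whether a given labelling with $|G|\le K$, or a given pair $(A,g)$, is soluble. If it is, we also find a configuration that shows this.
\end{lemma}

\begin{proof}
Classify the edges, and separately the $(n-km)$-subsets of $V$, by their value under $\phi$ or by the number of their vertices in $A$. Apply Lemma~\ref{lem:rep} to each class with $q=k(K+k^2)$. In a configuration showing solubility, we can replace the sets one at a time by kept sets of the same class while preserving disjointness. So it suffices to examine the $O(1)$ configurations formed by kept sets.
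\end{proof}

The next lemma provides both the partition and the absorbers. For a family $\T$ of sets, $V(\T)$ denotes its union.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Suppose $1/n\ll\beta\ll\xi\ll1/k$ and $\delta_1(H)\ge\frac1{2k}\binom{n-1}{k-1}$. In time $O(n^k)$ we can find a partition $\{V_0,V_1,\dots,V_d\}$ of $V$ and, for each $i\in[d]$, a set $W_i\subseteq V_i$ and a family $\T_i$ of $(k-1)$-subsets of $V\setminus V_i$, with the following properties.
\begin{enumerate}[(i)]
\item $|V_0|\le2\xi n$, and $|W_i|=|\T_i|\ge\beta n$ for $i\in[d]$. In particular, $d\le1/\beta$.
\item The sets $W_1,\dots,W_d$ and the members of $\T_1,\dots,\T_d$ are pairwise disjoint and together cover at most $\xi n$ vertices.
\item Let $\T\subseteq\T_i$ and $W\subseteq V_i$ satisfy $|W|=|\T|$ and $|W\triangle W_i|\le\beta n$. Then $H[W\cup V(\T)]$ has a perfect matching, which can be found in time $O(n^3)$.
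\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:almost}
Suppose $1/n\ll\eta\ll\gamma\ll\eps\ll1/k$. If $H$ is $\gamma$-dense, then in time $O(n^k)$ we can find a matching that covers all but at most $\eta n$ vertices, or an $\eps$-sparse set.
\end{lemma}

Both lemmas rest on regularity. A \emph{transversal} of disjoint sets $X_1,\dots,X_k$ is a $k$-set with one vertex in each of them. Let $e(X_1,\dots,X_k)$ be the number of transversal edges. If these sets have size $N$, their \emph{density} is $\sigma=e(X_1,\dots,X_k)/N^k$, and they form a \emph{$\rho$-regular} tuple if
\[
\bigl|e(U_1,\dots,U_k)-\sigma|U_1|\cdots|U_k|\bigr|\le\rho N^k\qquad\text{for all }U_1\subseteq X_1,\dots,U_k\subseteq X_k.
\]
The following lemma holds for every $k\ge2$, and we shall also apply it to graphs.

\begin{lemma}\label{lem:reg}
Suppose $1/n\ll1/t_0\ll\rho\ll1/k$. Given a $k$-graph $H$ and a partition of $V$ into at most two parts, in time $O(n^k)$ we can find disjoint \emph{clusters} $X_1,\dots,X_t$ and a $k$-graph $\calR$ on $[t]$, where $t\le t_0$, such that:
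\begin{enumerate}[(i)]
\item the clusters have equal size, each lies in one of the given parts, and they cover all but at most $\rho n$ vertices;
\item each edge of $\calR$ indexes a $\rho$-regular tuple of clusters;
\item all but at most $k^2\rho n^k$ of the $k$-subsets of $V$ are transversals of these tuples.
\end{enumerate}
\end{lemma}

We first derive Theorem~\ref{thm:nonext}, and then prove Lemmas~\ref{lem:abs}, \ref{lem:almost} and \ref{lem:reg} in this order.

\subsection{Proof of Theorem~\ref{thm:nonext}}
Choose constants with
\[
1/n\ll\eta\ll\mu\ll1/K\ll\beta\ll\xi\ll\gamma\ll\eps\ll1/k.
\]
We shall apply Lemma~\ref{lem:almost}, with $2\gamma$ and $\eps/2$, to at most two subgraphs $H[U]$ with $|U|\ge(1-\gamma/k)n$. An $(\eps/2)$-sparse set of such a subgraph is $\eps$-sparse in $H$. If one is returned, we output it and stop. So we may assume that each application returns a matching covering all but at most $\eta n$ vertices of $U$.

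\medskip
\noindent\emph{Step 1. The lattice.}
Apply Lemma~\ref{lem:abs} and put $V^*=V\setminus V_0$. The \emph{index vector} of $X\subseteq V^*$ is $\bfi(X)=(|X\cap V_1|,\dots,|X\cap V_d|)$. Let $\bfu_1,\dots,\bfu_d$ be the unit vectors of $\mathbb Z^d$. The $k$-subsets of $V^*$ have at most $d^k\le K$ different index vectors. For each such vector $\bfv$, greedily find a maximal matching $F_\bfv$ among the edges of $H[V^*]$ with index vector $\bfv$. Call $\bfv$ \emph{robust} if $|F_\bfv|\ge\mu n$. Let $I$ be the set of robust vectors, $L\subseteq\mathbb Z^d$ the lattice generated by $I$, and $G=\mathbb Z^d/L$.

Let $X_0$ be the union of the sets $V(F_\bfv)$ with $\bfv\notin I$. Then $|X_0|\le kK\mu n$. By maximality, every edge of $H[V^*]$ whose index vector is not robust meets $X_0$.

Given $\beta$, there are finitely many possibilities for $(d,I)$. Since $1/K\ll\beta$, the following therefore hold.
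\begin{enumerate}[(a)]
\item If $L$ has rank less than $d$, then some nonzero $\bfy\in\mathbb Z^d$ with $\|\bfy\|_\infty\le K$ is orthogonal to $L$.
\item If $L$ has rank $d$, then $|G|\le K$, and every $\bfx\in L$ can be written as $\sum_{\bfv\in I}a_\bfv\bfv$ with integers $|a_\bfv|\le K\|\bfx\|_1$.
\end{enumerate}
For (b), fix a basis of $L$ and express its members as integer combinations of $I$; the coordinates of $\bfx$ in this basis are linear in $\bfx$. All these objects can be computed in constant time.

\begin{claim}
We may assume that $L$ has rank $d$.
\end{claim}

\begin{proof}
Otherwise take $\bfy$ as in (a), and an index $i$ with $y_i\ne0$. Let $U_1=V^*\setminus X_0$, and obtain $U_2$ from $U_1$ by deleting $\lceil\beta n/2\rceil$ vertices of $V_i$. Some $U\in\{U_1,U_2\}$ has $|\bfy\cdot\bfi(U)|\ge\beta n/4$. Every edge $e$ of $H[U]$ has $\bfy\cdot\bfi(e)=0$. So a matching covering all but $\eta n$ vertices of $U$ would give $|\bfy\cdot\bfi(U)|\le K\eta n<\beta n/4$. Thus Lemma~\ref{lem:almost}, applied to $H[U]$, returns a sparse set.
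\end{proof}

\noindent\emph{Step 2. The labelling.}
Give every vertex of $V_i$, $i\in[d]$, the label $\phi_i:=\bfu_i+L\in G$. For $X\subseteq V^*$ we then have $\phi(X)=0$ if and only if $\bfi(X)\in L$. Although $d$ is large, there are few different labels.

\begin{claim}\label{clm:few}
There are at most $3k$ distinct elements among $\phi_1,\dots,\phi_d$.
\end{claim}

\begin{proof}
Let $\mathcal N_i$ be the family of $(k-1)$-sets $T\subseteq V^*$ with $\bfi(T)+\bfu_i\in I$. At most $kK\mu n^k$ edges meet $X_0$, so some $v\in V_i$ lies in at most $k^2K\mu n^{k-1}/\beta$ of them. At most $2\xi n^{k-1}$ edges through $v$ meet $V_0$. Each other edge $e$ through $v$ gives a member $e\setminus\{v\}$ of $\mathcal N_i$. Hence $|\mathcal N_i|\ge\frac1{3k}\binom n{k-1}$. If $\mathcal N_i$ and $\mathcal N_j$ have a common member, then $\bfu_i-\bfu_j\in L$, so $\phi_i=\phi_j$. The claim follows.
\end{proof}

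Each $x\in V_0$ forms an edge with at least $\frac1{3k}\binom n{k-1}$ sets $T\subseteq V^*$. By Claim~\ref{clm:few}, $\phi(T)$ takes at most $(3k)^{k-1}$ values on these sets. Define $\phi(x)$ to be the negative of a most frequent value. Then
\begin{equation}\label{eq:zero}
\text{$x$ lies in at least $(3k)^{-k}\tbinom n{k-1}$ edges $e$ with $e\setminus\{x\}\subseteq V^*$ and $\phi(e)=0$.}
\end{equation}
This defines $\phi:V\to G$ in time $O(n^k)$. We test its solubility by Lemma~\ref{lem:search}, and output $\phi$ if it is insoluble. Otherwise we obtain a configuration $(M_1,Q)$ with $|M_1|<K$ such that $V':=V\setminus(V(M_1)\cup Q)$ satisfies $\phi(V')=0$. It remains to find a perfect matching of $H[V']$.

\medskip
\noindent\emph{Step 3. The absorbing set.}
Put $b=\lfloor\mu^2n\rfloor$. From the matchings $F_\bfv$, greedily choose a matching $F$ in $H[V'\cap V^*]$ with exactly $2b$ edges of index vector $\bfv$ for each $\bfv\in I$. This is possible because the set $B:=V(M_1)\cup Q\cup V(F)$ has at most $3kK\mu^2n<\mu n$ vertices. Write
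\[
(b_1,\dots,b_d)=b\sum_{\bfv\in I}\bfv,
\]
and note that $b_i\le\mu n$ and $\sum_ib_i\phi_i=0$.

For each $i\in[d]$, select $|\T_i|-\lceil\mu n\rceil$ members of $\T_i$ that avoid $B$. Assign to each selected $T\in\T_i$ the value $\phi(T)+\phi_i$. By Fact~\ref{fact:zero}, we can discard fewer than $K$ selected sets in total so that the values of the others sum to zero. Let $\T_i'\subseteq\T_i$ consist of the sets that remain. Choose $W_i'\subseteq W_i\setminus B$ with $|W_i'|=|\T_i'|-b_i$, and put
\[
A=\bigcup_{i\in[d]}\bigl(W_i'\cup V(\T_i')\bigr).
\]
Then $A\cap B=\emptyset$ and $|A|\le\xi n$. By the choice of the $\T_i'$ we have $\phi(A)+\sum_ib_i\phi_i=0$, so $\phi(A)=0$. Moreover,
\begin{equation}\label{eq:absorb}
\text{if $Y\subseteq V^*\setminus A$ and $\bfi(Y)=(b_1,\dots,b_d)$, then $H[A\cup Y]$ has a perfect matching.}
\end{equation}
Indeed, the set $W=W_i'\cup(Y\cap V_i)$ has size $|\T_i'|$ and satisfies $|W\triangle W_i|\le4\mu n\le\beta n$. So Lemma~\ref{lem:abs}(iii) applies for each $i$, and it finds the matching in time $O(n^3)$.

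\medskip
\noindent\emph{Step 4. Completing the matching.}
Cover $V_0\setminus(A\cup B)$ greedily by a matching $M_2$ that avoids $A\cup B$ and consists of edges as in \eqref{eq:zero}. At each step at most $4k\xi n$ vertices are forbidden, and they rule out at most $4k\xi n^{k-1}$ edges through the current vertex. Since $\xi\ll1/k$, a suitable edge exists, and it is found in time $O(n^{k-1})$.

Let $U=V\setminus(A\cup B\cup V(M_2))$. Then $U\subseteq V^*$, $|U|\ge(1-4k\xi)n$ and $\phi(U)=0$. Apply Lemma~\ref{lem:almost} to $H[U]$. By Fact~\ref{fact:zero}, deleting fewer than $K$ edges from the resulting matching leaves a matching $M_3$ with $\phi(V(M_3))=0$. The set $D=U\setminus V(M_3)$ has $|D|\le2\eta n$ and $\phi(D)=0$. By (b),
\[
\bfi(D)=\sum_{\bfv\in I}a_\bfv\bfv\qquad\text{with }|a_\bfv|\le2K\eta n\le b.
\]
Let $F'\subseteq F$ contain exactly $b+a_\bfv$ edges of index vector $\bfv$ for each $\bfv\in I$, and put $Y=D\cup V(F\setminus F')$. Then
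\[
\bfi(Y)=\sum_{\bfv\in I}a_\bfv\bfv+\sum_{\bfv\in I}(b-a_\bfv)\bfv=(b_1,\dots,b_d).
\]
By \eqref{eq:absorb}, we find a perfect matching $M_4$ of $H[A\cup Y]$. Now $M_1\cup M_2\cup M_3\cup M_4\cup F'$ is a matching that covers exactly $V\setminus Q$. Each step took time $O(n^k)$, as $k\ge3$. \qed

\subsection{Proof of the Absorbing Lemma}
Put $\delta=1/(3k^3)$ and choose $\beta\ll1/t_0\ll\rho\ll\xi$. We construct the triples $(V_i,W_i,\T_i)$ one at a time, ensuring that $|W_i\cup V(\T_i)|\le\xi|V_i|$. Suppose that $i-1$ triples have been constructed, and let $B=\bigcup_{j<i}(W_j\cup V(\T_j))$, so that $|B|\le\xi n$. If at most $2\xi n$ vertices lie outside $V_1\cup\dots\cup V_{i-1}$, let them form $V_0$ and stop. Otherwise let $Y$ consist of $\lfloor\xi n\rfloor$ of these vertices that are not in $B$, and let $X=V\setminus(B\cup Y)$.

We first find many disjoint $(k-1)$-subsets of $X$ that form edges with many vertices of $Y$. Call a pair $(y,T)\in Y\times X^{k-1}$ an \emph{incidence} if $y$ and the entries of $T$ form an edge. By the degree condition there are at least $|Y|n^{k-1}/(3k)$ incidences. Identify $X$ with a cyclic group, acting on $X^{k-1}$ by translation of all coordinates. There are at most $n^{k-2}$ orbits, so in time $O(n^k)$ we find an orbit involved in at least $|Y|n/(3k)$ incidences. Each tuple in this orbit shares a vertex with fewer than $k^2$ others. So we can greedily split the orbit into $k^2$ families of disjoint $(k-1)$-sets. One of them, say $\T^*$, is involved in at least $\delta|Y|n$ incidences. Note that $\delta n\le|\T^*|\le n$.

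Let $\Gamma$ be the bipartite graph of incidences between $Y$ and $\T^*$. Apply Lemma~\ref{lem:reg} to $\Gamma$ and its bipartition, with uniformity $2$. At most $16\rho n^2\le\delta|Y|n/4$ edges of $\Gamma$ lie outside the pairs indexed by $\calR$, and at most $\delta|Y|n/2$ lie in pairs of density less than $\delta/2$. Hence we find a $\rho$-regular pair $(Y',\T')$ of density at least $\delta/2$, where $Y'\subseteq Y$ and $\T'\subseteq\T^*$ have a common size $N\ge\delta n/(2t_0)$.

Put $a=\lfloor\xi N/(2k)\rfloor$ and fix $\T''\subseteq\T'$ of size $a$. By regularity, at most $4\rho N^2/(\delta a)\le\delta a/20$ vertices of $Y'$ have fewer than $\delta a/4$ neighbours in $\T''$. Let $V_i$ consist of the other vertices of $Y'$, so that $|V_i|\ge N/2$. Fix $W''\subseteq V_i$ of size $a$. In the same way, at most $\delta a/20$ members of $\T''$ have fewer than $\delta a/4$ neighbours in $W''$. Let $\T_i$ consist of the other members of $\T''$, and choose $W_i\subseteq W''$ with $|W_i|=|\T_i|$. Then $|W_i|\ge a/2\ge\beta n$ and $|W_i\cup V(\T_i)|\le ka\le\xi|V_i|$. The process therefore stops after at most $1/\beta$ rounds, and (i) and (ii) hold.

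It remains to check (iii). Every vertex of $V_i$ has at least $\delta a/5$ neighbours in $\T_i$, and every member of $\T_i$ has at least $\delta a/5$ neighbours in $W_i$. Let $W$ and $\T$ be as in (iii). Both $|W_i\setminus W|$ and $|\T_i\setminus\T|$ are at most $\beta n\le\delta a/10$. So $\Gamma[W,\T]$ has minimum degree at least $\delta a/10$. If Hall's condition fails, there are subsets of $W$ and of $\T$, of total size greater than $|W|$, with no edge between them. Both are nonempty, so by the minimum degree both have size at least $\delta a/10$. This contradicts regularity, because $\frac\delta2(\delta a/10)^2>\rho N^2$. Hence $\Gamma[W,\T]$ has a perfect matching. Augmenting paths find one in time $O(n^3)$, and it gives a perfect matching of $H[W\cup V(\T)]$. \qed

\subsection{Proof of Lemma~\ref{lem:almost}}
We need the equality case of the sharp Feige inequality for identically distributed variables. The inequality itself is due to \cite{FHWYZZ,NW}, and we follow the derivation in \cite{FHWYZZ} from the next two theorems. Stability statements of this kind are closely tied to the exact threshold results mentioned in the introduction, and we claim no priority for the one below.

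\begin{theorem}[Vlassis and Thomas {\cite[Theorem 1]{VT}}]\label{thm:VT}
Let $(D_0,\dots,D_r)$ be uniformly distributed on the simplex $\{D_i\ge0,\ \sum_iD_i=1\}$. For $x\in[0,\infty)^r$ put $\Psi(x)=\Prob(\sum_{i=1}^rx_iD_i\le1)$. If $X_1,\dots,X_r$ are independent nonnegative random variables with means at most $1$, then $\Prob(\Psi(X_1,\dots,X_r)\le a)\le a$ for all $a\in[0,1]$.
\end{theorem}

\begin{theorem}[Gr\"unbaum \cite{Gr}; see also \cite{MSZ}]\label{thm:Gr}
A closed half-space containing the centroid of a convex body in $\mathbb R^r$ contains at least a fraction $(r/(r+1))^r$ of its volume. If equality holds, then the bounding hyperplane passes through the centroid, and the body is a cone whose base is parallel to this hyperplane and whose apex lies in the half-space.
\end{theorem}

\begin{lemma}\label{lem:stab}
Let $1\le r<k$ be integers and $q=1-1/k$. Let $Z_1,\dots,Z_r$ be independent copies of a random variable $Z\in[0,1]$ with $\E Z\le1/k$.
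\begin{enumerate}[(i)]
\item $\Prob(\sum_iZ_i<1)\ge q^r$, with equality only if $\Prob(Z=0)=q$ and $\Prob(Z=1)=1/k$.
\item If $\gamma\ll\eps,1/k$ and $\Prob(\sum_iZ_i<1)\le q^r+\gamma$, then $\Prob(Z<1/k)\ge q-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $r$, for all $k>r$ simultaneously. The case $r=1$ is Markov's inequality. Let $r\ge2$. Define $p\in[0,1)$ by $(1-p)q=r/(r+1)$, and replace $Z$ by the variable that equals $1$ with probability $p$ and $Z$ otherwise. The new variable has mean at most $1/(r+1)$, and $\Prob(\sum_iZ_i<1)$ is multiplied by $(1-p)^r$. So it suffices to treat $k=r+1$.

Let $\Omega=\{z\in[0,1]^r:\sum_iz_i\ge1\}$. For $z\in\Omega$, the half-space $\{\sum_ikz_iD_i\ge1\}$ contains the centroid of the simplex, and its boundary has measure zero. So $z\mapsto\Psi(kz)$ is continuous on $\Omega$, and $\Psi(kz)\le1-q^r$ by Theorem~\ref{thm:Gr}. The function $\sum_iz_iD_i$ takes the values $0,z_1,\dots,z_r$ at the vertices of the simplex. If $\Psi(kz)=1-q^r$, then $r$ of these values are equal, the remaining one is larger, and $\sum_iz_i=1$. Thus $z$ is a unit vector.

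By Theorem~\ref{thm:VT}, any independent $Y_1,\dots,Y_r\in[0,1]$ with means at most $1/k$ satisfy
\begin{equation}\label{eq:feige}
\Prob\Bigl(\sum_iY_i<1\Bigr)\ge q^r.
\end{equation}
Suppose that equality holds for $Z_1,\dots,Z_r$. If the support of $(Z_1,\dots,Z_r)$ contained no unit vector, then by compactness we would have $\Psi(kz)\le a$ on its intersection with $\Omega$, for some $a<1-q^r$. Theorem~\ref{thm:VT} would then give strict inequality. Hence both $0$ and $1$ lie in the support of $Z$.

Put $h(z)=\Prob(z+Z_2+\dots+Z_r<1)$. This function is nonincreasing and right-continuous. For small $t>0$, let $\nu_t$ be the mixture of the laws of $Z$ conditioned on $Z\le t$ and on $Z\ge1-t$, with weights $p_t$ and $1-p_t$ chosen so that $\nu_t$ has mean $\E Z$. Then $p_t\to1-\E Z\ge q$ as $t\to0$. The law of $Z$ can be written as $\lambda\nu_t+(1-\lambda)\nu'$, where $0<\lambda<1$ and $\nu'$ is a probability measure, again with mean $\E Z$. By \eqref{eq:feige}, the integrals of $h$ against $\nu_t$ and $\nu'$ are both at least $q^r$. Since $\E h(Z)=q^r$, both equal $q^r$. Therefore $q^r\ge p_th(t)$, and letting $t\to0$ gives $h(0)\le q^{r-1}$. By the induction hypothesis for $r-1$ and $k$, the variable $Z$ has the stated law.

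If (ii) fails for some $\eps$, take counterexamples with $\gamma\to0$ and pass to a subsequence that converges in distribution to some $Z$. Then $\E Z\le1/k$. The events in (ii) are open, so $\Prob(\sum_iZ_i<1)\le q^r$ and $\Prob(Z<1/k)\le q-\eps$. This contradicts (i).
\end{proof}

For $\ell=k-1$ only the case $r=1$ is needed, so our codegree results do not depend on Theorems~\ref{thm:VT} and \ref{thm:Gr}. The passage from fractional covers to random variables in the next proof comes from \cite{AFHRRS}.

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Choose $1/n\ll1/t_0\ll\rho\ll\sigma\ll\eta$ and apply Lemma~\ref{lem:reg}, obtaining clusters $X_1,\dots,X_t$ of size $N$. Let $R$ consist of the edges of $\calR$ whose tuples have density at least $\sigma$. Call an edge of $H$ \emph{typical} if it is a transversal of a tuple indexed by $R$. At most $2\sigma n^k$ edges are not typical.

In constant time, compute a maximum fractional matching $\omega$ of $R$ and a minimum fractional cover $y:[t]\to[0,1]$. Thus $\omega\ge0$ has sum at most $1$ over the edges at each vertex, and $y$ has sum at least $1$ on each edge. By duality they have the same total weight.

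Suppose first that this weight is at least $(1-\eta/2)t/k$. For each $f\in E(R)$ in turn, scan the transversal edges of its tuple once, and greedily select $\lfloor(1-\eta/8)\omega(f)N\rfloor$ of them, disjoint from all edges already selected. Every cluster always has at least $\eta N/8$ unused vertices, and $\sigma(\eta/8)^k>\rho$. So by regularity no scan ends before enough edges have been selected. The resulting matching covers at least $(1-\eta/8)(1-\eta/2)tN-O(1)\ge(1-\eta)n$ vertices.

Now suppose that the weight is smaller. Put $y(v)=y(i)$ for $v\in X_i$, and $y(v)=1$ for vertices in no cluster. Then $y$ has average at most $1/k-\eta/(3k)$ on $V$, and it has sum at least $1$ on each typical edge. Let $U$ consist of $\lfloor\eta n/(4k)\rfloor$ vertices with the smallest values of $y$, and let $a=\max_{v\in U}y(v)$. The function $\max\{y,a\}$ differs from $y$ only on $U$, so its average is less than $1/k$. In particular $a<1/k$. Define
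\[
z(v)=\min\Bigl\{1,\frac{\max\{y(v),a\}-a}{1-ka}\Bigr\}.
\]
Then $z$ has average at most $1/k$, vanishes on $U$, and has sum at least $1$ on each typical edge.

Since $\sigma\ll\eta$, some $\ell$-subset of $U$ lies in at most $\gamma\binom{n-\ell}r$ edges that are not typical. Hence $z$ has sum at least $1$ on at least $(\theta-2\gamma)\binom{n-\ell}r$ sets of $r$ vertices. For $Z=z(v)$ with $v\in V$ uniformly random, this gives $\Prob(\sum_{i=1}^rZ_i<1)\le(1-1/k)^r+3\gamma$. By Lemma~\ref{lem:stab}(ii), the set $C=\{v:z(v)<1/k\}$ has at least $(1-1/k-\eps)n$ vertices. It contains no typical edge, so it is $\eps$-sparse.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reg}}
We first find a representative sample of bounded size. The method is repeated halving in blocks, as in Chazelle and Matou\v sek \cite{ChMa} and, for Hilbert spaces, Shetty, Dwivedi and Mackey \cite{SDM}.

\begin{claim}\label{clm:sample}
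Fix $\tau>0$. Given a list of $N$ vectors of norm at most $1$ in a Euclidean space, where $N$ is a power of $2$, we can find a sublist of size $O_\tau(1)$ whose average is within distance $\tau$ of the average of the list. This takes $O_\tau(N)$ operations, each evaluation of an inner product of two listed vectors counting as one.
\end{claim}

\begin{proof}
A block of $B$ vectors can be halved as follows. Pair them as $(x_i,y_i)$ for $i\le B/2$. Choose signs $s_i$ in turn so that $s_i(x_i-y_i)$ has nonpositive inner product with $\sum_{j<i}s_j(x_j-y_j)$. Then $\|\sum_is_i(x_i-y_i)\|^2\le2B$. Keep $x_i$ if $s_i=1$ and $y_i$ otherwise. This moves the average of the block by at most $\sqrt{2/B}$ and takes $O(B^2)$ operations.

Let $b$ be a large power of $2$. We may assume that $N=2^Jb$ with $J\ge1$. In round $j=0,\dots,J-1$, split the current list of $N/2^j$ vectors into blocks of size $B_j=\min\{2^{\lfloor j/2\rfloor}b,\ 2^{J-j}b\}$, and halve each block. At the end $b$ vectors remain. The average has moved by at most $\sum_j\sqrt{2/B_j}\le14/\sqrt b\le\tau$, and the cost is $\sum_jO(B_jN/2^j)=O(bN)$.
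\end{proof}

Let $f:V^k\to\{0,1\}$ be the indicator function of the ordered edges. For a partition $\calP$ of $V$, a \emph{box} is a product of $k$ parts, and $f_\calP$ is obtained by averaging $f$ over each box. For $h:V^k\to\mathbb R$, let $\|h\|_\square$ be the maximum of $n^{-k}|\sum_{x\in U_1\times\dots\times U_k}h(x)|$ over all $U_1,\dots,U_k\subseteq V$. The next claim gives a partition in the sense of Frieze and Kannan \cite{FK}, using the similarity distance of Lov\'asz and Szegedy \cite{LS}.

\begin{claim}\label{clm:FK}
Fix $\sigma>0$. In time $O(n^k)$ we can find a partition of $V$ into $O_\sigma(1)$ parts such that each of its refinements $\calP$ satisfies $\|f-f_\calP\|_\square\le\sigma$.
\end{claim}

\begin{proof}
Let $\tau=(\sigma/k)^4/4$, where we may assume $\sigma<1$. For $x\in V$ let $f_x=f(x,\cdot)$. We regard it as a vector in the space of functions on $V^{k-1}$, with inner product given by averaging. Each $\langle f_x,f_y\rangle$ can be computed in time $O(n^{k-1})$, and $\langle f_x\otimes f_x,f_y\otimes f_y\rangle=\langle f_x,f_y\rangle^2$. Add fewer than $n$ zero vectors to the list $(f_x\otimes f_x)_{x\in V}$ so that its length is a power of $2$, and apply Claim~\ref{clm:sample}. Let $X$ be the set of vertices that occur in the sample. Partition $V$ according to the values $\lfloor\langle f_x,f_z\rangle/\tau\rfloor$, $z\in X$. There are $O_\sigma(1)$ parts, and the total time is $O(n^k)$.

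Let $x,y$ lie in the same part and put $h=f_x-f_y$, so that $\|h\|\le1$. The inner product of $h\otimes h$ with the average of the sample is at most $\tau^2$. So its inner product with the average of the whole list is at most $\tau^2+\tau$. Hence $\E_{z\in V}\langle h,f_z\rangle^2\le4\tau$.

Now let $\calP$ be any refinement. Let $h_x$ be $f_x$ minus the average of $f_y$ over the part of $\calP$ containing $x$. By convexity, $\E_z\langle h_x,f_z\rangle^2\le4\tau$. The function $z\mapsto\langle h_x,h_z\rangle$ is obtained from $z\mapsto\langle h_x,f_z\rangle$ by subtracting its average on each part, so also $\E_z\langle h_x,h_z\rangle^2\le4\tau$. Thus every $a:V\to[0,1]$ satisfies
\[
\|\E_xa(x)h_x\|^2\le\E_{x,z}|\langle h_x,h_z\rangle|\le(4\tau)^{1/2}.
\]
For $a_1,\dots,a_k:V\to[0,1]$, consider $\E f(x_1,\dots,x_k)\prod_ia_i(x_i)$. Replacing $a_1$ by its average on each part of $\calP$ changes this by
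\[
|\langle\E_xa_1(x)h_x,\ a_2\otimes\dots\otimes a_k\rangle|\le(4\tau)^{1/4}=\sigma/k.
\]
Since $f$ is symmetric, we can replace $a_2,\dots,a_k$ in turn at the same cost. The result is $\E f_\calP(x_1,\dots,x_k)\prod_ia_i(x_i)$, which proves the claim.
\end{proof}

We finish with the usual iteration (see \cite{LS}). Let $\calP_0$ be the given partition and $D_0=2$. For $j\ge1$, apply Claim~\ref{clm:FK} with $\sigma_j=\frac\rho2(\rho/(2D_{j-1}))^k$, and take the common refinement with $\calP_{j-1}$. It has at most $D_j$ parts, for some $D_j$ depending only on $k$, $\rho$ and $j$. Cut each part into clusters of size $N_j=\lfloor\rho n/D_j\rfloor$ and at most one smaller remainder. Let $\calP_j$ be the resulting partition and $f_j=f_{\calP_j}$. There are at most $2D_j/\rho$ clusters, the remainders cover at most $\rho n$ vertices, and $\|f-f_j\|_\square\le\sigma_j$.

We have $\E(f_{j+1}-f_j)^2=\E f_{j+1}^2-\E f_j^2$ and $0\le\E f_j^2\le1$. So there is $1\le j\le\lceil4/\rho^3\rceil$ with $\E(f_{j+1}-f_j)^2\le\rho^3/4$. We output the clusters of $\calP_j$. Call a box of $\calP_j$ \emph{bad} if the average of $(f_{j+1}-f_j)^2$ over it exceeds $\rho^2/4$. Bad boxes contain at most $\rho n^k$ points. Let $\calR$ index the $k$-sets of distinct clusters whose box is not bad. For a product $U_1\times\dots\times U_k$ inside such a box, the Cauchy--Schwarz inequality gives
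\[
\Bigl|\sum_{x\in U_1\times\dots\times U_k}(f-f_j)(x)\Bigr|\le\sigma_{j+1}n^k+\frac\rho2N_j^k\le\rho N_j^k.
\]
This proves (ii). A $k$-set that is not a transversal of one of these tuples meets a remainder, has two vertices in one cluster, or lies in a bad box. There are at most $(k+\binom k2+1)\rho n^k\le k^2\rho n^k$ such sets, which proves (iii). There are boundedly many rounds. Each takes time $O(n^k)$, including the computation of $f_j$, and involves only rationals with $O(\log n)$ bits. \qed

\section{The extremal case}

\subsection{Preliminaries and the proof of Theorem~\ref{thm:ext}}
Choose $\eps\ll\alpha\ll1/k$ and put $\zeta=\sqrt\eps$. In the counting estimates of this section, implicit constants depend only on $k$, and not on $\alpha$ or $\eps$. Given a partition $V=A\cup C$, a \emph{$j$-set} is a $k$-set with exactly $j$ vertices in $A$, and a \emph{$j$-edge} is a $j$-set that is an edge. A \emph{non-edge} is a $k$-set that is not an edge. The degree condition says that
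\begin{equation}\label{eq:non}
\text{every set of $\ell$ vertices lies in at most $\tbinom{n-m+c-\ell}r$ non-edges.}
\end{equation}

\begin{lemma}\label{lem:part}
In time $O(n^k)$ we can find a partition $V=A\cup C$, a set $A_1\subseteq A$ and $g\in[k-1]$ such that:
\begin{enumerate}[(i)]
\item $||A|-m|\le\zeta n$ and $|A\setminus A_1|\le\zeta n$;
\item every vertex of $A$ lies in at least $\alpha n^{k-1}/2$ $1$-edges;
\item every vertex of $C$ lies in at most $2\alpha n^{k-1}$ $0$-edges;
\item every vertex of $A_1\cup C$ lies in $O(\alpha n^{k-1})$ $1$-sets that are non-edges;
\item there are at least $\alpha n^k$ $(g+1)$-edges.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:finish}
Let $A$ be as in Lemma~\ref{lem:part}. Given a configuration $(M,Q)$ with $|M|\le2\zeta n$ and $w_A(M,Q)=|A|-m$, we can extend $M$ to a near-perfect matching in time $O(n^k)$.
\end{lemma}

These lemmas are proved in the next subsection.

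\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Apply Lemma~\ref{lem:part}. We distinguish two cases.

\medskip
\noindent\textbf{Case 1.} $|A|\ge m$.

Test the pair $(A,g)$ by Lemma~\ref{lem:search}, and output it if it is insoluble. Otherwise we obtain a configuration $(M,Q)$ with $|M|\le k^2$ that satisfies \eqref{eq:good}. The number $(|A|-m-w_A(M,Q))/g$ is a nonnegative integer, and it is at most $\zeta n+k^2$. By Lemma~\ref{lem:part}(v) and $\zeta\ll\alpha$, a single scan of the $(g+1)$-edges finds this many disjoint ones avoiding $V(M)\cup Q$. Each has weight $g$. We add them to $M$ and apply Lemma~\ref{lem:finish}.

\medskip
\noindent\textbf{Case 2.} $t:=m-|A|\ge1$.

A matching of size $t$ in $H[C]$, together with any $n-km$ further vertices of $C$, is a configuration of weight $-t=|A|-m$. Since $t\le\zeta n$, Lemma~\ref{lem:finish} extends it to a near-perfect matching. So we are done as soon as we find such a matching.

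We have $|C|=n-m+t$. If $t>c$, then by \eqref{eq:non} every $\ell$-subset of $C$ lies in at least
\[
\binom{n-m+t-\ell}r-\binom{n-m+c-\ell}r\ge(t-c)\binom{n-m-\ell}{r-1}
\]
edges of $H[C]$. Hence, for some $\kappa>0$ depending only on $k$, we have
\begin{equation}\label{eq:many}
e(H[C])\ge\kappa(t-c)n^{k-1},
\end{equation}
and this is trivial if $t\le c$. We may assume that $4k\alpha\le\kappa$ and $4k^2/\kappa\le1/\eps$.

Find a maximal matching in $H[C]$. We may assume that it has fewer than $t$ edges. Then $e(H[C])\le2k\alpha tn^{k-1}$ by Lemma~\ref{lem:part}(iii). Together with \eqref{eq:many}, this gives $t-c\le t/2$, so $t\le2c$.

Call $v\in C$ \emph{heavy} if it lies in more than $ktn^{k-2}$ edges of $H[C]$. Let $B$ be the set of heavy vertices and $h=|B|$. Given any set of at most $kt$ other vertices, a heavy vertex lies in an edge of $H[C]$ avoiding them, and we can find this edge in time $O(n^{k-1})$. So if $h\ge t$, we greedily obtain a matching of size $t$, each edge containing exactly one of $t$ chosen heavy vertices. Assume that $h<t$, and put
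\[
S=A\cup B,\qquad p=m-|S|=t-h\ge1.
\]
In the same way, every matching of size $p$ in $H-S=H[C\setminus B]$ extends to a matching of size $t$ in $H[C]$, and hence to a near-perfect matching of $H$, in time $O(n^k)$.

Find a maximal matching in $H-S$. We may assume that it has fewer than $p$ edges. None of its vertices is heavy, so $e(H-S)\le k^2t^2n^{k-2}$. By \eqref{eq:many} and Lemma~\ref{lem:part}(iii),
\[
\kappa(t-c)\le2\alpha h+\frac{k^2t^2}n\le\kappa h+\frac{4k^2c^2}n.
\]
Therefore $p\le c+c^2/(\eps n)$, and we output $S$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:part} and Lemma~\ref{lem:finish}}

\begin{proof}[Proof of Lemma~\ref{lem:part}]
Let $C_0$ be a subset of the given sparse set with $|C_0|=\lceil(1-1/k-\eps)n\rceil$, and let $A_0=V\setminus C_0$. Let $A$ be the set of all vertices that lie in at least $\alpha n^{k-1}$ edges whose other vertices are in $C_0$, and let $C=V\setminus A$. Let $A_1$ be the set of vertices of $A_0$ that lie in at most $\alpha n^{k-1}$ non-edges whose other vertices are in $C_0$. Then $A_1\subseteq A$, and $|A\cap C_0|\le k\eps n/\alpha$ because $C_0$ spans at most $\eps n^k$ edges.

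Sum \eqref{eq:non} over the $\ell$-subsets of $C_0$. Since $n-m+c=|C_0|+O(\eps n)$, the total is at most $\binom k\ell\binom{|C_0|}k+O(\eps n^k)$. The non-edges inside $C_0$ contribute at least $\binom k\ell(\binom{|C_0|}k-\eps n^k)$. Each non-edge with exactly $k-1$ vertices in $C_0$ contributes at least $1$, so there are $O(\eps n^k)$ of these. Thus $|A_0\setminus A_1|=O(\eps n/\alpha)$.

Both $A\setminus A_1$ and $C\triangle C_0$ lie in $(A\cap C_0)\cup(A_0\setminus A_1)$, which has at most $\zeta n/2$ vertices. This gives (i). Each vertex lies in at most $\zeta n^{k-1}$ $k$-sets that contain another vertex of $C\triangle C_0$. This gives (ii) and (iii), and also (iv) for vertices of $A_1$.

For $v\in C$, sum \eqref{eq:non} over the $\ell$-subsets of $C$ that contain $v$. The total is at most $\binom{k-1}{\ell-1}\binom{|C|-1}{k-1}+O(\zeta n^{k-1})$. By (iii), the non-edges inside $C$ contribute at least $\binom{k-1}{\ell-1}(\binom{|C|-1}{k-1}-2\alpha n^{k-1})$. Each $1$-set that contains $v$ and is a non-edge contributes at least $1$. This completes the proof of (iv).

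For (v), it suffices to show that $\Omega(n^k)$ edges have at least two vertices in $A$. Recall that $H$ is $k\eps$-dense. If $\ell\ge2$, we simply count the edges through the $\ell$-subsets of $A$. If $\ell=1$, then $\theta=1-(1-1/k)^{k-1}\ge5/9$. So each vertex of $A$ lies in at least $(5/9-k\eps)\binom{n-1}{k-1}$ edges, of which at most $\binom{|C|}{k-1}\le(4/9+O(\zeta))\binom{n-1}{k-1}$ are $1$-edges. The required bound follows. All the sets, and $g$, are found by counting edges in time $O(n^k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
The set $V\setminus(V(M)\cup Q)$ has $k(m-|M|)$ vertices, of which exactly $|A|-w_A(M,Q)-|M|=m-|M|$ lie in $A$. By Lemma~\ref{lem:part}(i),(ii) and $\zeta\ll\alpha$, we can greedily cover its vertices in $A\setminus A_1$ by disjoint $1$-edges inside it. There remain $N\ge n/(2k)$ vertices of $A_1$ and $(k-1)N$ vertices of $C$. Let $X_0$ consist of the former, and split the latter into sets $X_1,\dots,X_{k-1}$ of size $N$. By Lemma~\ref{lem:part}(iv), each of these vertices lies in $O(\alpha n^{k-1})$ transversal non-edges.

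Take a maximal matching $M'$ of transversal edges. Then $|M'|\ge N/2$, since otherwise an uncovered vertex lies in $(N/2)^{k-1}$ transversal non-edges. We enlarge $M'$ by the switching of Daykin and H\"aggkvist \cite{DH}. If $|M'|<N$, let $e_0$ be a transversal of uncovered vertices. For a sequence $e_1,\dots,e_{k-1}$ of distinct edges of $M'$, let $x_{i,j}$ be the vertex of $e_i$ in $X_j$, and put
\[
f_s=\{x_{i,j}:i-j\equiv s\pmod k\},\qquad s=0,\dots,k-1.
\]
These are $k$ disjoint transversals with union $e_0\cup\dots\cup e_{k-1}$. For fixed $s$, the set $f_s$ contains a fixed vertex of $e_0$ and determines the sequence. So only $O(\alpha n^{k-1})$ of the at least $(N/2-k)^{k-1}$ sequences make some $f_s$ a non-edge. In time $O(n^{k-1})$ we find a sequence for which all the $f_s$ are edges, and we replace $e_1,\dots,e_{k-1}$ by them. After at most $N$ such steps, $M'$ covers $X_0\cup\dots\cup X_{k-1}$.
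\end{proof}

\section{Algorithms and the proof of Theorem~\ref{thm:main}}

\subsection{The algorithm}
In this section $m\le n/k$ is arbitrary. We pass to near-perfect matchings by adding universal vertices, as in \cite{HK}.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If $n$ is bounded, we use exhaustive search. Otherwise put $u=\lfloor(n-km)/(k-1)\rfloor$, $n'=n+u$ and $m'=m+u$. Then $n\le n'\le2n$ and $m'=\lfloor n'/k\rfloor$. Form $H'$ from $H$ by adding $u$ new vertices and all $k$-sets that contain a new vertex.

A matching of size $m$ in $H$ misses at least $(k-1)u$ vertices of $H$, so it extends to a matching of size $m'$ in $H'$. Conversely, a matching of size $m'$ in $H'$ has at least $m$ edges in $H$. Since $H'$ and $H$ have the same non-edges and $n'-m'=n-m$, we have $\delta_\ell(H')\ge b_\ell(n',m'-c)$.

Apply Theorem~\ref{thm:struct} to $H'$. Outcome (i) gives a matching of size $m$ in $H$. In outcome (ii) there is no such matching, by Lemma~\ref{lem:nec}. In outcome (iii), put $p=m'-|S|$, so that $1\le p\le c+Kc^2/n=O(c)$. Apply Lemma~\ref{lem:rep} to $E(H'-S)$ with $q=kp$, and let $F$ be the $k$-graph formed by the kept edges. It has at most $(kp+1)^k=O(c^k)$ edges. If $H'-S$ has a matching of size $p$, then replacing its edges one at a time gives one in $F$. Conversely, a matching of size $p$ in $F$ extends in time $O(n^k)$ to a matching of size $m'$ in $H'$.
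\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By deterministic colour coding \cite{AYZ,Fellows}, one can find a matching of size $p$ in a $k$-graph with $N$ edges, or show that there is none, in time $2^{O(p)}N^{O(1)}$. We apply Theorem~\ref{thm:kernel} and, if necessary, run this algorithm on $F$. Since $p=O(c)$ and $N=O(c^k)$, the second stage takes time $2^{O(c)}$.
\end{proof}

\subsection{Lower bounds}
The following padding is essentially the one used by Szyma\'nska \cite{Szy}.

\begin{construction}\label{con:pad}
Let $c\le m\le n/k$. Take Construction~\ref{con:space} with $|S|=m-c$, and add the edges of a given $k$-graph $F$ whose vertices lie in $V\setminus S$.
\end{construction}

The resulting $k$-graph has minimum $\ell$-degree at least $b_\ell(n,m-c)$. It has a matching of size $m$ if and only if $F$ has a matching of size $c$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
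(i) Construction~\ref{con:space} with $s=n/k-1$ has no perfect matching, but adding any one of its $\Omega(n^k)$ non-edges creates one. An algorithm must therefore read all these entries.

For $c=0$ and $\ell=k-1$, take Construction~\ref{con:parity} with $n/2-2\le|X|\le n/2$. Its minimum codegree is at least $n/k$ for large $n$. Adding any $k$-set with exactly one vertex in $X$ creates a perfect matching. Indeed, $|X|-1$ is even and at most $2\lfloor k/2\rfloor(n/k-1)$, so the other vertices can be split into $k$-sets that each meet $X$ in an even number of vertices. There are $\Omega(n^k)$ choices for the added set.

(ii) Under the Exponential Time Hypothesis, perfect matchings in $3$-graphs on $3p$ vertices cannot be detected in time $2^{o(p)}$; see \cite{JLL}. The same holds for $k$-graphs on $kp$ vertices: add $p$ disjoint new sets of size $k-3$ and extend every edge by each of them. Taking $n=kp$ and $c=p$ gives the first assertion.

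For the second, given a $k$-graph $F$ on $kp$ vertices, find the least multiple $n$ of $k$ with $c(n)\ge p$. Then $kp\le n\le2^{o(p)}$. Construction~\ref{con:pad}, with $m=n/k$ and with $p$ in place of $c$, has minimum $\ell$-degree at least $b_\ell(n,n/k-c(n))$. It has a perfect matching if and only if $F$ does. A polynomial-time algorithm would thus decide $F$ in time $2^{o(p)}$.
\end{proof}

\section{Concluding remarks}

The bound $O(c^k)$ in Theorem~\ref{thm:kernel} is also essentially optimal. Dell and Marx \cite{DM} showed that, unless $\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$, the perfect matching problem for $k$-graphs on $kp$ vertices has no kernel of size $O(p^{k-\eps})$ for any $\eps>0$. That problem is the case $c=m=n/k=p$ of Problem~\ref{prob}.

By Theorem~\ref{thm:kernel} and Construction~\ref{con:pad}, for $c=o(n)$ the best base of the exponential term is governed by the unrestricted problem of finding $c$ disjoint edges. We do not know whether the term $O(c^2/n)$ in Theorem~\ref{thm:kernel} can be removed.

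The constant in our bound $O(n^k)$ depends only on $k$, but it is very large because of the regularity lemma. For $\ell<k-1$ it also involves the compactness argument in Lemma~\ref{lem:stab}. It would be interesting to obtain linear time with a reasonable dependence on $k$.

\begin{thebibliography}{99}

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, Color-coding, \emph{J. ACM} 42 (1995), 844--856.

\bibitem{ChMa} B. Chazelle and J. Matou\v sek, On linear-time deterministic algorithms for optimization problems in fixed dimension, \emph{J. Algorithms} 21 (1996), 579--597.

\bibitem{CR} A. Czygrinow and V. R\"odl, An algorithmic regularity lemma for hypergraphs, \emph{SIAM J. Comput.} 30 (2000), 1041--1066.

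\bibitem{DH} D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.} 23 (1981), 103--109.

\bibitem{DM} H. Dell and D. Marx, Kernelization of packing problems, \emph{Proc. SODA 2012}, 68--81.

\bibitem{Edmonds} J. Edmonds, Paths, trees, and flowers, \emph{Canad. J. Math.} 17 (1965), 449--467.

\bibitem{FaKr} S. Fafianie and S. Kratsch, Streaming kernelization, \emph{Proc. MFCS 2014}.

\bibitem{Fellows} M. R. Fellows, C. Knauer, N. Nishimura, P. Ragde, F. Rosamond, U. Stege, D. M. Thilikos and S. Whitesides, Faster fixed-parameter tractable algorithms for matching and packing problems, \emph{Algorithmica} 52 (2008), 167--176.

\bibitem{FLZ} J. Fox, L. M. Lov\'asz and Y. Zhao, A fast new algorithm for weak graph regularity, arXiv:1801.05037.

\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999), 175--220.

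\bibitem{FHWYZZ} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

\bibitem{GH} L. Gan and J. Han, On the Keevash--Knox--Mycroft conjecture, arXiv:2202.04246.

\bibitem{Gr} B. Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, \emph{Pacific J. Math.} 10 (1960), 1257--1261.

\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.

\bibitem{HK} J. Han and P. Keevash, Finding matchings in dense hypergraphs, arXiv:2210.12643.

\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, Perfect matching in $k$-partite $k$-uniform hypergraphs, arXiv:2609.37290.

\bibitem{HT} J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020), 72--104.

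\bibitem{JLL} K. Jansen, F. Land and K. Land, Bounding the running time of algorithms for scheduling and packing problems, \emph{SIAM J. Discrete Math.} 30 (2016), 343--366.

\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{KRS} M. Karpi\'nski, A. Ruci\'nski and E. Szyma\'nska, Computational complexity of the perfect matching problem in hypergraphs with subcritical density, \emph{Internat. J. Found. Comput. Sci.} 21 (2010), 905--924.

\bibitem{KKM} P. Keevash, F. Knox and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, \emph{Adv. Math.} 269 (2015), 265--334.

\bibitem{KRT} Y. Kohayakawa, V. R\"odl and L. Thoma, An optimal algorithm for checking regularity, \emph{SIAM J. Comput.} 32 (2003), 1210--1235.

\bibitem{LS} L. Lov\'asz and B. Szegedy, Szemer\'edi's lemma for the analyst, \emph{Geom. Funct. Anal.} 17 (2007), 252--270.

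\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{MSZ} S. Myroshnychenko, M. Stephen and N. Zhang, Gr\"unbaum's inequality for sections, \emph{J. Funct. Anal.} 275 (2018), 2516--2537.

\bibitem{NW} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\bibitem{SDM} A. Shetty, R. Dwivedi and L. Mackey, Distribution compression in near-linear time, \emph{Proc. ICLR 2022}.

\bibitem{Szy} E. Szyma\'nska, The complexity of almost perfect matchings and other packing problems in uniform hypergraphs with high codegree, \emph{European J. Combin.} 34 (2013), 632--646.

\bibitem{Tutte} W. T. Tutte, The factorization of linear graphs, \emph{J. London Math. Soc.} 22 (1947), 107--111.

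\bibitem{VT} N. Vlassis and P. S. Thomas, An exact distribution-free test for means of nonnegative random variables, arXiv:2607.08415.

\end{thebibliography}

\end{document}
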